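\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\no}{\noindent}
\newcommand{\qed}{\hfill\rule{2.3mm}{2.3mm}\medskip}

\title{\bf The sharp minimax constant\\ for stochastic bandits with multiple plays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
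This paper determines the leading constant in the minimax regret of the stochastic bandit problem in which $m$ out of $K$ arms are played and observed in each of $T$ rounds. For $\sigma$-sub-Gaussian rewards with means in $[0,1]$, the minimax regret is $(\kappa+o(1))\sigma\sqrt{mKT}$, where
$$\kappa=\max_{c>0}\frac{\log(1+2c^2)}{c}=1.138\ldots,$$
whenever $m$, $K/m$ and $mT/K$ tend to infinity, at any relative speed. For rewards in $[0,1]$ it is $(0.569\ldots+o(1))\sqrt{mKT}$. The rewards of different arms may be dependent. The optimal policy submits all arms to repeated one-sided sequential tests. Its regret is controlled by a deterministic mean field problem, in which a log-convexity argument shows that the hardest configurations have only two values of the mean.
\end{abstract}

\no{\bf MSC2020.} 62L05, 62C20, 60G40, 68Q32.

\vspace{3mm}
\no{\bf Keywords.} Bandits with multiple plays, semi-bandits, minimax regret, sequential tests, mean field limit.

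\section{Introduction}

This paper is concerned with the stochastic bandit problem with multiple plays of Anantharam, Varaiya \& Walrand \cite{AVW}, also called the $m$-set semi-bandit problem. In each of $T$ rounds a player selects $m$ out of $K$ arms and observes their rewards. The regret is measured against the $m$ arms with the largest means. Its worst-case value under the best policy is known to be of order $\sqrt{mKT}$ for $m\le K/2$. We shall find the constant in front of this rate, in closed form, when $1\ll m\ll K$.

For a fixed reward distribution and $T\to\infty$, the regret is logarithmic and its optimal constant is well understood. It was found by Lai \& Robbins \cite{LR} for $m=1$ and in \cite{AVW} for general $m$, see also Komiyama, Honda \& Nakagawa \cite{KHN} and Luedtke, Kaufmann \& Chambaz \cite{LKC}. Bounds that hold uniformly in the distribution are less precise. Uchiya, Nakamura \& Kudo \cite{UNK} obtained the rate up to a logarithm, see also Kveton, Wen, Ashkan \& Szepesv\'ari \cite{KWAS}. For rewards in $[0,1]$, Audibert, Bubeck \& Lugosi \cite{ABL} proved the upper bound $2\sqrt{2mKT}$, which holds even for adversarial rewards. Lattimore, Kveton, Li \& Szepesv\'ari \cite{LKLS} proved the lower bound $\sqrt{mKT}/(16\sqrt2)$, under mild conditions on $m,K,T$. These two constants differ by a factor of $64$. Policies that combine the optimal worst-case order with logarithmic regret are given by Zimmert, Luo \& Wei \cite{ZLW}, see also Chen, Lee, Kim \& Honda \cite{CLKH}.

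The search for exact minimax constants goes back to the two-armed problem, see Vogel \cite{Vogel}, Fabius \& van Zwet \cite{FvZ} and Bather \cite{Bather}. For a fixed number of arms, the limit is described by a partial differential equation together with a least favourable prior, and is evaluated numerically, see Kolnogorov \cite{Kol} and Adusumilli \cite{Adu}. Explicit values are available in special situations, such as the symmetric two-armed problem of Kobzar \& Kohn \cite{KK}, or prediction with many experts under full information, see Cesa-Bianchi et al.\ \cite{CB}. Another line of work lets the numbers of arms and of plays grow together, see Whittle \cite{Whittle}, Weber \& Weiss \cite{WW} and Hu \& Frazier \cite{HF}. There the model, or the prior, is fixed and known to the player.

Our main result is that the minimax regret for $\sigma$-sub-Gaussian rewards is asymptotic to $\kappa\sigma\sqrt{mKT}$, where
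\begin{equation}\label{kappa}
\kappa:=\max_{c>0}\frac{\log(1+2c^2)}{c}=1.138\ldots,
\end{equation}
the maximum being attained at $c^*=1.400\ldots$ We are not aware of an earlier determination of this constant, or of a proof that the limit exists. The result has two halves.

$\bullet$ Suppose that about $m$ arms, placed at random, exceed all the others by $2c\,\sigma\sqrt{K/(mT)}$. Then every policy has regret at least $(c^{-1}\log(1+2c^2)-o(1))\sigma\sqrt{mKT}$.

$\bullet$ A policy that knows only $m,K,T$ and $\sigma$ has regret at most $(\kappa+o(1))\sigma\sqrt{mKT}$, uniformly over all mean vectors and all dependence structures between the arms.

\no The first half is short. It turns the usual change of measure inequality, in the form of Garivier, M\'enard \& Stoltz \cite{GMS}, into a differential inequality. The second half takes most of the paper, since a general mean vector may have any number of scales and unbounded gaps.

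Our policy has two classical components. The first is a search by repeated one-sided sequential tests (Wald \cite{Wald}). Such searches appear in the scanning problem of Zigangirov \cite{Zig}, in the quickest search of Lai, Poor, Xin \& Georgiadis \cite{LPXG}, and in bandits with infinitely many arms, see Berry, Chen, Zame, Heath \& Shepp \cite{Berry} and Bonald \& Prouti\`ere \cite{BP}. The second is an index without logarithmic overhead, in the spirit of the MOSS policy of Audibert \& Bubeck \cite{AB}. The new point is the choice of the level of the tests. We choose it so that the cost of testing equals the reward lost on the good arms that have not yet been found. The fraction of such arms is a log-convex function of the testing effort, and at the balanced level this bounds the regret of any configuration by that of a two-valued one.

The rest of the text is arranged as follows. Section \ref{sect-MF} treats the mean field search problem, and Section \ref{sect-K} sets up the problem with $K$ arms. The main results are stated in Section \ref{sect-main}. The lower and upper bounds are proved in Sections \ref{sect-lower} and \ref{sect-upper}. Section \ref{sect-est} constructs the preliminary estimate used by the policy, and the Appendix contains the proofs of three elementary lemmas.

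\vspace{3mm}
\no{\bf Notations.} We write $[k]:=\{1,\dots,k\}$, $x^+:=\max(x,0)$, and $|A|$ for the cardinality of a set $A$. A random variable $X$ is $\sigma$-sub-Gaussian if $\E[e^{\lambda(X-\E X)}]\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. Two probability measures $\nu,\hat\nu$ on $\R$ are called \emph{$\zeta$-close} if
$$
\nu(x+\zeta,\infty)-\zeta\le\hat\nu(x,\infty)\le\nu(x-\zeta,\infty)+\zeta\quad\mbox{for all }x\in\R,
$$
as in the definition of the L\'evy metric. The letter $C$ stands for absolute constants, whose value may change from line to line.

\section{The mean field search problem}\label{sect-MF}

In this section we describe the deterministic problem from which $\kappa$ arises. The interpretation in Subsection \ref{sect-cost} serves as a guide. The later proofs use only the definitions \eqref{PM} and the two lemmas.

\subsection{The cost of a search}\label{sect-cost}

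For a compactly supported probability measure $\nu$ on $\R$, a level $\beta\in\R$ and $b\ge0$, set
\begin{equation}\label{PM}
\begin{gathered}
P_\beta(b):=\int e^{-2b(x-\beta)^+}\nu(dx),\qquad \f_\beta(b):=-\log P_\beta(b),\\
M_\beta(b):=\int (x-\beta)^+e^{-2b(x-\beta)^+}\nu(dx)=\tfrac12P_\beta(b)\f_\beta'(b).
\end{gathered}
\end{equation}
The function $\f_\beta$ is nondecreasing and vanishes at $0$. By H\"older's inequality it is concave.

Think of $\nu$ as the distribution of the $m$ largest means. Every arm is tested against the level $\beta$, and $b$ is the total amount by which its rewards have so far been allowed to fall short of that level. An arm with mean $x$ is then still undetected with probability $e^{-2b(x-\beta)^+}$. The detected top arms are played in every round, which leaves a fraction $P_\beta(b)$ of the plays for the search. Thus $\dot b=cP_\beta(b)$ on the time interval $[0,1]$, where the speed $c$ depends on how fast the other arms fail their tests. The tests cost $\dot b$ per unit of time and the undetected arms cost $M_\beta(b)$. With $B:=b(1)$, we get
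\begin{equation}\label{cost}
c=\int_0^B\frac{db}{P_\beta(b)}\qquad\mbox{and}\qquad \int_0^1\big(\dot b+M_\beta(b)\big)dt=B+\frac{\f_\beta(B)}{2c}.
\end{equation}

\subsection{The balanced speed}

We single out the speed at which the two terms of this cost are equal, with a cutoff that keeps the speed away from zero.

\begin{lem}\label{lem-balance}
For each $\beta\in\R$ there is a unique pair of positive numbers $B=B(\beta)$, $c=c(\beta)$ with
\begin{equation}\label{balance}
c=\int_0^B\frac{db}{P_\beta(b)}=\max\Big\{\frac12,\ \frac{\f_\beta(B)}{2B}\Big\}.
\end{equation}
This pair is continuous in $\beta$, and it satisfies $\f_\beta(B)\le 2cB$ and $B\le\kappa/2$.
\end{lem}

\no{\bf Proof.} By concavity, $\f_\beta(B)/B$ is nonincreasing in $B$. Hence the integral in \eqref{balance} minus the maximum is strictly increasing in $B$, is negative for small $B$, and tends to $+\infty$. It is also jointly continuous in $(\beta,B)$. This gives existence, uniqueness and continuity. The inequality $\f_\beta(B)\le2cB$ is contained in \eqref{balance}.

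If $c=1/2$, then $P_\beta\le1$ gives $B\le 1/2<\kappa/2$. Otherwise $\f_\beta(B)=2cB$, and concavity gives $\f_\beta(b)\ge2cb$ on $[0,B]$. Therefore
$$
c=\int_0^Be^{\f_\beta(b)}db\ge\frac{e^{2cB}-1}{2c},\qquad\mbox{that is,}\qquad 2B\le\frac{\log(1+2c^2)}{c}\le\kappa.
$$
\qed

At the balanced speed the cost in \eqref{cost} is thus at most $2B\le\kappa$, whatever $\nu$ is. Equality holds when $\nu$ is the Dirac mass at $\beta+2c^*$.

The policy will know $\nu$ only approximately, so we also need the following lemma, which is proved in the Appendix.

\begin{lem}\label{lem-close}
Let $\nu,\hat\nu$ be $\zeta$-close, and define $\hat P_\beta,\hat M_\beta$ by \eqref{PM} with $\hat\nu$ in place of $\nu$. Then
$$
|P_\beta(b)-\hat P_\beta(b)|\le3\zeta,\qquad |M_\beta(b)-\hat M_\beta(b)|\le4\zeta/b,\qquad\mbox{for all }\beta\in\R,\ b\in(0,1].
$$
\end{lem}

\section{The $K$-armed problem with multiple plays}\label{sect-K}

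\subsection{The minimax regret}

The reward vectors of the successive rounds are i.i.d.\ with an unknown law $Q$ on $\R^K$, whose mean is $(\mu_1,\dots,\mu_K)$. In round $t$ a policy $\pi$ selects a set $A_t\subset[K]$ of size $m$, using past observations and independent randomization. It then observes the reward of each arm in $A_t$. The regret and the minimax regret over a class $\cQ$ are
$$
R(\pi,Q):=\E\Big[\sum_{t=1}^Tr_t\Big],\quad r_t:=\max_{|A|=m}\sum_{i\in A}\mu_i-\sum_{i\in A_t}\mu_i,\qquad R^*(\cQ):=\inf_\pi\sup_{Q\in\cQ}R(\pi,Q).
$$
Let $\cQ_\sigma$ be the class of laws whose marginals are $\sigma$-sub-Gaussian with means in $[0,1]$, and let $\cQ_{[0,1]}$ be the class of all laws on $[0,1]^K$. By Hoeffding's lemma, $\cQ_{[0,1]}\subset\cQ_{1/2}$. The coordinates need not be independent. Since $A_t$ is chosen before the rewards of round $t$ are drawn, the successive samples of any one arm are nevertheless i.i.d., and so are its samples after a stopping time, conditionally on the past. When convenient, we extend them to an infinite i.i.d.\ sequence.

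\begin{assum}\label{assum}
The number $\sigma>0$ is fixed, and $(m,K,T)$ runs along a sequence such that
$$
m\to\infty,\qquad K/m\to\infty,\qquad n:=mT/K\to\infty.
$$
\end{assum}

Here $n$ is the average number of samples per arm. Note that $Kn=mT$ and $n=o(T)$. All $o(\cdot)$ terms refer to this sequence. They are uniform in $Q$, but may depend on $\sigma$ and on the fixed parameters of the policy. Inequalities are claimed far enough along the sequence.

\subsection{Indices and tests}\label{sect-tools}

For the upper bound we multiply all rewards by $H:=\sqrt n/\sigma$. In these \emph{normalized units}, rewards are $\sqrt n$-sub-Gaussian, means lie in $[0,H]$ with $H=o(n)$, and the quantity $\sigma\sqrt{mKT}$ becomes $mT$. For the analysis we number the arms so that $\mu_1\ge\dots\ge\mu_K$. We call the elements of $[m]$ the \emph{top arms}, and we set
\begin{equation}\label{nu}
\nu:=\frac1m\sum_{i=1}^m\delta_{\mu_i}.
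\end{equation}

Let $X_1,X_2,\dots$ be the normalized samples of an arm with mean $\mu$, and let $\bar X_s$ be the average of the first $s$ of them.

\begin{defn}\label{defn-index}
The index of precision $g>0$ after $s$ samples is
$$
I_0:=H,\qquad I_s:=\bar X_s+g^{-1/3}(n/s)^{2/3}-g,\quad s\ge1.
$$
\end{defn}

The next lemma bounds the largest underestimation and the total overestimation of $\mu$.

\begin{lem}\label{lem-index}
Let $Z:=\sup_{s\ge0}(\mu-I_s)^+$. Then
$$
\E[Z^2]\le Cg^2\qquad\mbox{and}\qquad \E\Big[\sum_{s\ge0}(I_s-\mu)^+\Big]\le H+\frac{9n}{g}.
$$
\end{lem}

Now fix $a,\e\in(0,1)$ and set $\bar\tau:=\lceil n/\e^2\rceil$.

\begin{defn}\label{defn-test}
A test at level $\beta$ draws $\beta'$ uniformly from $[\beta-\e,\beta]$, and then takes fresh samples $X_1,X_2,\dots$ of the arm. It fails and stops at the first $s\le\bar\tau$ with $\sum_{l\le s}(X_l-\beta')\le-an$. If there is no such $s$, it succeeds and stops after $\bar\tau$ samples. Its length $\tau$ is the number of samples taken.
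\end{defn}

\begin{lem}\label{lem-test}
{\rm(i)} A test at level $\beta$ fails with probability at most $e^{-2a(\mu-\beta)^+}$.

\no{\rm(ii)} We have $(\beta-\e-\mu)^+\,\E[\tau]\le an+o(n)$, uniformly in $|\beta|\le2H$.
\end{lem}

Both lemmas are proved in the Appendix. With $\tau_i$ the length of a test at level $\beta$ on arm $i$, put
\begin{equation}\label{d}
d(\beta):=\frac1{Kn}\sum_{i=1}^K\E[\tau_i].
\end{equation}
This is the average over $[\beta-\e,\beta]$ of a function with values in $[0,\bar\tau/n]$. Hence $d$ is Lipschitz continuous with constant $2\e^{-3}$.

\section{Main results}\label{sect-main}

Our main theorem identifies the minimax regret to first order.

\begin{thm}\label{thm-main}
Let Assumption \ref{assum} hold and let $\kappa$ be given by \eqref{kappa}. Then
$$
\frac{R^*(\cQ_\sigma)}{\sigma\sqrt{mKT}}\longrightarrow\kappa\qquad\mbox{and}\qquad\frac{R^*(\cQ_{[0,1]})}{\sqrt{mKT}}\longrightarrow\frac\kappa2.
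$$
The first limit is unchanged if $\cQ_\sigma$ is restricted to independent Gaussian arms with variance $\sigma^2$. The second is unchanged if $\cQ_{[0,1]}$ is restricted to independent Bernoulli arms.
\end{thm}

It is a consequence of the next two results, which are proved in \S\ref{sect-lower} and \S\ref{sect-upper}.

\begin{thm}\label{thm-lower}
Let Assumption \ref{assum} hold and fix $c>0$. Let the arms be independent, and either Gaussian with variance $\sigma^2$, or Bernoulli, in which case we put $\sigma=1/2$. Independently for each arm, let the mean be $\frac12+2c\sigma/\sqrt n$ with probability $m/K$, and $\frac12$ otherwise. Then the regret of every policy, averaged over the means, is at least
$$
\Big(\frac{\log(1+2c^2)}{c}-o(1)\Big)\sigma\sqrt{mKT}.
$$
\end{thm}

\begin{thm}\label{thm-upper}
Let Assumption \ref{assum} hold. For each $\e\in(0,\frac1{100}]$, the policy $\pi_\e$ of Subsection \ref{sect-policy} satisfies
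$$
\limsup\ \sup_{Q\in\cQ_\sigma}\frac{R(\pi_\e,Q)}{\sigma\sqrt{mKT}}\le\kappa+C\e.
$$
\end{thm}

\no{\bf Proof of Theorem \ref{thm-main}} (given Theorems \ref{thm-lower} and \ref{thm-upper}). Take $c=c^*$ in Theorem \ref{thm-lower}, let $\e\to0$ in Theorem \ref{thm-upper}, and use $\cQ_{[0,1]}\subset\cQ_{1/2}$. \qed

The policy $\pi_\e$ starts by learning the distribution \eqref{nu} of the top means. Unlike the identity of the top arms, this distribution can be learned at negligible cost. The proof is given in \S\ref{sect-est}.

\begin{prop}\label{prop-est}
Let Assumption \ref{assum} hold, fix $\zeta\in(0,1)$, and use normalized units. There is a procedure that lasts at most $\zeta T$ rounds and returns a probability measure $\hat\nu$ on $[0,H]$, such that for every $Q\in\cQ_\sigma$:

\no{\rm(i)} its expected regret is at most $\zeta mT$;

\no{\rm(ii)} with probability at least $1-\zeta$, the measures $\nu$ and $\hat\nu$ are $\zeta$-close.
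\end{prop}

\begin{rem}{\rm
Theorem \ref{thm-main} does not cover bounded $m$, in particular $m=1$, nor $m$ proportional to $K$. We claim no rate of convergence, and the parameters of $\pi_\e$ are chosen to keep the proof short.}
\end{rem}

\section{The lower bound}\label{sect-lower}

\no{\bf Proof of Theorem \ref{thm-lower}.} Put $\alpha:=m/K$, and let $\cG$ be the random set of arms with the larger mean. Expectations include the choice of $\cG$. Since $\E|\cG|=m=|A_t|$, we may define
$$
u_t:=\frac1m\E|A_t\setminus\cG|=\frac1m\E|\cG\setminus A_t|\in[0,1],\qquad s_t:=\frac1T\sum_{l=1}^tu_l,\qquad s_0:=0.
$$

\no{\bf Step 1.} We have $r_t=\frac{2c\sigma}{\sqrt n}\big(\min(|\cG|,m)-|A_t\cap\cG|\big)$ and $\E\min(|\cG|,m)\ge m-\sqrt m$. As $mT/\sqrt n=\sqrt{mKT}$, the average regret is at least
\begin{equation}\label{low1}
2c\,\big(s_T-m^{-1/2}\big)\,\sigma\sqrt{mKT}.
\end{equation}

\no{\bf Step 2.} Let $\iota$ be uniform on $[K]$ and independent of everything else. Consider the joint law of $\iota$, of $\cG\setminus\{\iota\}$, and of the history up to the choice of $A_t$. Denote it by $\PP_0$ when conditioned on $\iota\notin\cG$, and by $\PP_1$ when conditioned on $\iota\in\cG$. Then, for $l\le t$,
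$$
\PP_0(\iota\in A_l)=\frac{\alpha u_l}{1-\alpha}\le2\alpha,\qquad \PP_1(\iota\notin A_t)=u_t.
$$
In both models, the relative entropy of the reward law with the smaller mean, with respect to the one with the larger mean, is $(2c^2+o(1))/n$. The pair $(\iota,\cG\setminus\{\iota\})$ has the same law under $\PP_0$ and $\PP_1$. The chain rule and $\alpha T=n$ therefore give
$$
{\rm KL}(\PP_0\|\PP_1)=\frac{2c^2+o(1)}{n}\sum_{l<t}\PP_0(\iota\in A_l)=2c^2s_{t-1}+o(1).
$$
Let $h$ be the binary entropy function. The data processing inequality for the event $\{\iota\notin A_t\}$ gives
$$
{\rm KL}(\PP_0\|\PP_1)\ge(1-2\alpha)\log(1/u_t)-h(2\alpha).
$$
Since $\alpha\to0$, we obtain $u_t\ge(1-o(1))e^{-2c^2s_{t-1}}$, uniformly in $t$ and in the policy.

\medskip
\no{\bf Step 3.} By convexity of the exponential,
$$
e^{2c^2s_t}-e^{2c^2s_{t-1}}\ge\frac{2c^2}{T}\,u_t\,e^{2c^2s_{t-1}}\ge\frac{2c^2-o(1)}{T}.
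$$
Summing over $t$ yields $2c^2s_T\ge\log(1+2c^2)-o(1)$, and we conclude by \eqref{low1}. \qed

\section{The upper bound}\label{sect-upper}

In this section we prove Theorem \ref{thm-upper}, given Proposition \ref{prop-est}. We use the normalized units of Subsection \ref{sect-tools}. Fix $\e\in(0,\frac1{100}]$ and set
\begin{equation}\label{constants}
\Gamma:=\e^{-3},\qquad\eta:=\e^4,\qquad p_0:=\eta e^{-2\Gamma-2},\qquad a:=\eta p_0,\qquad\Lambda:=a^{-2}.
\end{equation}
Tests are run with these values of $a$ and $\e$. We also put $N:=\lceil\sqrt{K/m}\,\rceil$, so that $N\to\infty$, $N=o(K)$ and $N\bar\tau=o(T)$.

\subsection{Construction of the policy}\label{sect-policy}

We first run the procedure of Proposition \ref{prop-est} with $\zeta=a^3$, and keep only its output $\hat\nu$. From now on, $t$ ranges over the remaining rounds. Define
$$
\ell:=\inf\{x:\hat\nu(-\infty,x]\ge\eta\},\qquad\beta_-:=\ell-\Gamma-1,\qquad\beta_+:=\ell+2+8/p_0.
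$$
Let $\hat P_\beta,\hat M_\beta,\hat\f_\beta$ and $B(\beta),c(\beta)$ be given by \eqref{PM} and Lemma \ref{lem-balance} for the measure $\hat\nu$. Since $\hat\nu(-\infty,\ell]\ge\eta$ and $B(\beta)\le1$, we have
\begin{equation}\label{pc}
\hat P_\beta(b)\ge p_0\quad\mbox{and}\quad \frac12\le c(\beta)\le\frac1{p_0},\qquad\mbox{for }\beta\ge\beta_-,\ b\in[0,1].
\end{equation}

We next define a \emph{schedule} of tests. It is a sequence of \emph{steps}, in each of which every running test receives one sample. It consists of a calibration followed by a number of passes through the arms.

\medskip
{\bf Calibration.} Take an equally spaced grid of $[\beta_-,\beta_+]$ that includes the endpoints and has mesh between $a^3/2$ and $a^3$. Its size depends only on $\e$. At each grid level, run $N$ tests on independent uniformly chosen arms, one test at a time. Let $\hat d$ be their average length divided by $n$, and extend $\hat d$ to $[\beta_-,\beta_+]$ by linear interpolation. This takes $o(T)$ steps.

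\medskip
{\bf Choice of the level.} Let $\beta$ be the smallest point of $[\beta_-,\beta_+]$ such that
\begin{equation}\label{level}
\hat d(\beta)\le(1-4\eta)\,a/c(\beta),
\end{equation}
and let $\beta:=\beta_+$ if there is none. Put $B:=B(\beta)$, $c:=c(\beta)$ and $J:=\lceil B/a\rceil$. By Lemma \ref{lem-balance},
\begin{equation}\label{Ja}
B\le Ja\le\kappa/2+a\le1.
\end{equation}
Set $p_j:=\hat P_\beta(ja)$ for $1\le j\le J$, keep $p_0$ from \eqref{constants}, and define
$$
k_j:=\lfloor(1-\eta)mp_j\rfloor,\qquad T_j:=\Big\lceil\frac{aT}{cp_j}\Big\rceil,\qquad 0\le j\le J.
$$
By \eqref{pc}, $p_j\ge p_0$ and $ap_0T\le T_j\le3\eta T$.

\medskip
{\bf Passes.} Give each arm an independent uniform label in $[N]$. In each pass $j=0,\dots,J$, every arm is tested once at level $\beta$, with at most $k_j$ tests running at a time. The labels are treated in turn. A new test with the current label starts whenever fewer than $k_j$ are running, and the next label is opened only when all tests with the current label have ended. Pass $j$ lasts exactly $T_j$ steps: it is cut off if it has not finished by then, and padded with empty steps if it finishes earlier. The schedule covers the horizon, because \eqref{balance} and the monotonicity of $\hat P_\beta$ give
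$$
\sum_{j=1}^JT_j\ge\frac Tc\int_0^{Ja}\frac{db}{\hat P_\beta(b)}\ge T.
$$

{\bf Selection of the arms.} Each arm starts with the index of precision $1/\e$, computed from all its samples. The first time it succeeds in a test during a pass, the arm becomes \emph{listed}. Its index is then restarted with precision $\e$ and is computed from its later samples. Let $S_t$ be the set of listed arms and $I_{i,t}$ the index of arm $i$ at the start of round $t$.

In round $t$, let $D_t$ be the set of arms needed by the next step of the schedule. Let $\beta_t$ be the level of that step, so that $\beta_t=\beta$ during the passes. Let $F_t$ consist of the $m-|D_t|$ arms outside $D_t$ with the largest indices.

$\bullet$ If $I_{i,t}\le\beta_t+\Lambda$ for all $i\notin D_t\cup F_t$, we play $A_t:=D_t\cup F_t$ and carry out the step.

$\bullet$ Otherwise the round is \emph{blocked}. We play the $m$ arms with the largest indices, and the schedule does not advance.

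\no This completes the definition of $\pi_\e$. Blocking keeps the tests from displacing an arm with a very large mean, even when the estimates are wrong. The labels are needed only because the arms may be dependent.

\subsection{The regret of a single round}

Define
$$
O_t:=\sum_{i\in A_t}(I_{i,t}-\mu_i)^+,\qquad w_t:=\one_{\{t\ {\rm is\ not\ blocked}\}}\sum_{i\in D_t}(\beta_t-\mu_i)^+.
$$

\begin{lem}\label{lem-round}
There are random variables $e_t\ge O_t$, with $\E\sum_te_t\le C\e mT$, such that the following hold.

\no{\rm(i)} In a blocked round, $r_t\le\Gamma m+e_t$.

\no{\rm(ii)} In every round, $r_t\le(\Gamma+\Lambda)m+w_t+e_t$.

\no{\rm(iii)} In an unblocked round, let $U\subset[m]$ satisfy $|U|\ge|D_t|$. Then there is $G\subset U$ with $|G|=|D_t\setminus[m]|$ and
$$
r_t\le\sum_{i\in G}(\mu_i-\beta_t)^++\Gamma\,\big|[m]\setminus(S_t\cup G)\big|+w_t+e_t.
$$
\end{lem}

\no{\bf Proof.} For a top arm $i$, let $Z_i$ and $Z_i'$ be the variables of Lemma \ref{lem-index} for its first and its second index, with $Z_i':=0$ if it is never listed. Put $Y_i:=(Z_i-\Gamma)^++Z_i'$. Then
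\begin{equation}\label{under}
\mu_i-I_{i,t}\le Y_i+\Gamma\one_{\{i\notin S_t\}}\quad\mbox{for all }t,\qquad\E[Y_i]\le\E[Z_i^2]/\Gamma+\E[Z_i']\le C\e.
\end{equation}
An arm needs $\bar\tau$ samples to become listed, so at most $mT/\bar\tau\le\e^2K$ arms are ever listed. Each play of an arm advances its index by one sample. Applying Lemma \ref{lem-index} at the start, and again conditionally at each listing time, we get
$$
\E\sum_tO_t\le K(H+9\e n)+\e^2K(H+9n/\e)\le C\e mT.
$$
Thus $e_t:=O_t+\sum_{i\le m}Y_i$ satisfies the required bound in expectation.

(i) As $A_t$ maximizes the sum of the indices, $r_t\le\sum_{i\le m}(\mu_i-I_{i,t})+O_t$, and \eqref{under} applies.

(ii) By (i) we may assume that the round is unblocked. Match the arms $i\in[m]\setminus A_t$ with the arms $i'\in A_t\setminus[m]$. For each pair, $\mu_i-\mu_{i'}\le\Gamma+Y_i+I_{i,t}-\mu_{i'}$. If $i'\in F_t$, then $I_{i,t}\le I_{i',t}$. If $i'\in D_t$, we use $I_{i,t}\le\beta_t+\Lambda$ instead. Summing over the pairs gives the claim.

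(iii) Since $|U\setminus D_t|\ge|D_t|-|D_t\cap[m]|$, we can choose $G\subset U\setminus D_t$ with $|G|=|D_t\setminus[m]|$. The set $V:=[m]\setminus(D_t\cup G)$ is disjoint from $D_t$ and has $m-|D_t|$ elements, so the sum of its indices is at most that of $F_t$. Hence
\begin{align*}
r_t&=\sum_{i\in V}\mu_i-\sum_{i\in F_t}\mu_i+\sum_{i\in G}(\mu_i-\beta_t)+\sum_{i\in D_t\setminus[m]}(\beta_t-\mu_i)\\
&\le\sum_{i\in V}(\mu_i-I_{i,t})+O_t+\sum_{i\in G}(\mu_i-\beta_t)^++w_t,
\end{align*}
and we conclude by \eqref{under}. \qed

\subsection{The total regret}

\no{\bf Proof of Theorem \ref{thm-upper}.} Whether a round is blocked is known before its rewards are drawn. We may therefore let the calibration, each of the passes, and the blocked rounds draw their reward vectors from separate independent i.i.d.\ sequences. Then the schedule does not depend on the blocking, and it is defined in full even if the horizon ends first. Every test of a pass also has a well-defined length and outcome, namely those it would have if the pass were not cut off. Let $\tau_{ij}$ be the length of the test of arm $i$ in pass $j$, and put
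$$
W_j:=\sum_{i=1}^K\tau_{ij},\qquad\Delta_i:=(\mu_i-\beta)^+.
$$
Let $\mathcal F$ be generated by $\hat\nu$ and the calibration. The functions $P_\beta,M_\beta$ refer to the true measure \eqref{nu}. We argue in six steps.

\medskip
\no{\bf Step 1.} We bound the cost of the tests. The schedule contains $(J+1)K+o(K)$ tests, and $J$ is $\mathcal F$-measurable. In an unblocked round, $w_t\le\sum_{i\in D_t}(\beta_t-\e-\mu_i)^++\e m$. Lemma \ref{lem-test} (ii) and \eqref{Ja} give
\begin{equation}\label{testcost}
\E\sum_tw_t\le\E\big[(J+1)K+o(K)\big]\,\big(an+o(n)\big)+\e mT\le\Big(\frac\kappa2+C\e\Big)mT.
\end{equation}

\no{\bf Step 2.} We define an event on which the schedule follows its mean field description. Condition on $\mathcal F$. By Lemma \ref{lem-test} (i), we can use independent coins to \emph{retain} some of the successes, in such a way that each test of a top arm $i$ is a retained success with probability exactly $1-e^{-2a\Delta_i}$. These coins serve only in the analysis. For $1\le j\le J$, let $U_j$ be the set of top arms with no retained success in the passes $0,\dots,j-1$. Then
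\begin{equation}\label{Uj}
\PP(i\in U_j\,|\,\mathcal F)=e^{-2ja\Delta_i},\qquad i\in[m].
\end{equation}
Let $\Omega$ be the event on which the following four properties hold:
\begin{enumerate}
\item[(a)] $\nu$ and $\hat\nu$ are $a^3$-close;
\item[(b)] $|\hat d-d|\le a^2$ on $[\beta_-,\beta_+]$;
\item[(c)] $|W_j/(mT)-d(\beta)|\le a^2$ for $0\le j\le J$;
\item[(d)] $\big||U_j|/m-P_\beta(ja)\big|\le a^3$ for $1\le j\le J$.
\end{enumerate}
Property (a) fails with probability at most $a^3$. At each grid point, $\hat d$ is an average of $N$ independent variables with mean $d$ and values in $[0,2\e^{-2}]$. The interpolation error is at most $2\Gamma a^3\le a^2/2$. So (b) fails with probability $o(1)$.

Given $\mathcal F$ and the labels, the law of the tests of one arm does not depend on the labels. Moreover, the tests of two arms with different labels are independent, because in each pass one of them ends before the other starts. Two given arms have the same label with probability $1/N$. Hence
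$$
{\rm Var}(W_j\,|\,\mathcal F)\le(K+K^2/N)\bar\tau^2=o(m^2T^2),\qquad{\rm Var}(|U_j|\,|\,\mathcal F)\le m+m^2/N=o(m^2).
$$
The conditional means are $mTd(\beta)$ and $mP_\beta(ja)$, by \eqref{d} and \eqref{Uj}. As $J\le1/a$, Chebyshev's inequality gives $\PP(\Omega^c)\le a^3+o(1)$. In particular,
\begin{equation}\label{bad}
(\Gamma+\Lambda)\,\PP(\Omega^c)\le\e.
\end{equation}

\no{\bf Step 3.} In Steps 3 to 5 we work on $\Omega$. By (a) and the definition of $\ell$,
\begin{equation}\label{U0}
U_0:=\{i\le m:\mu_i\le\ell+1\}\ \mbox{ satisfies }\ |U_0|\ge\frac{\eta m}2,\qquad\big|\{i\le m:\mu_i\le\ell-1\}\big|\le2\eta m.
\end{equation}
In particular, $\mu_i\le\ell+1$ for all $i>m$. By Lemma \ref{lem-close}, for $1\le j\le J$,
\begin{equation}\label{approx}
|P_\beta(ja)-p_j|\le3a^3,\qquad|M_\beta(ja)-\hat M_\beta(ja)|\le4a^2.
\end{equation}
Since $4a^3\le a\le\eta p_j$, property (d) then gives
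\begin{equation}\label{Usize}
k_j\le|U_j|\le(1+\eta)mp_j,\qquad1\le j\le J.
\end{equation}

For $i>m$ we have $\beta_+-\e-\mu_i\ge8/p_0$, and the top arms contribute at most $m\bar\tau/(Kn)=o(1)$ to \eqref{d}. Lemma \ref{lem-test} (ii) and (b) thus give $\hat d(\beta_+)\le ap_0/8+a^2+o(1)\le ap_0/2$. In view of \eqref{pc}, the point $\beta_+$ satisfies \eqref{level}. Consequently the chosen level $\beta$ satisfies \eqref{level}, and by continuity it does so with equality if $\beta>\beta_-$. Note that $a^2=\eta ap_0\le\eta a/c$. So (b) and (c) imply, for $0\le j\le J$,
\begin{equation}\label{work}
W_j\le(1-2\eta)\frac{amT}{c},\qquad\mbox{and}\qquad W_j\ge(1-6\eta)\frac{amT}{c}\quad\mbox{if }\beta>\beta_-.
\end{equation}

Within one label, $k_j$ tests are running until the last test has started. The number of steps needed to finish pass $j$ is therefore at most
$$
\frac{W_j}{k_j}+N\bar\tau\le\frac{1-2\eta}{1-\eta}\cdot\frac{aT}{cp_j}+o(T)\le T_j.
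$$
Thus no pass is cut off. It follows that
\begin{equation}\label{listed}
[m]\setminus S_t\subset U_j\qquad\mbox{throughout pass }j,\quad 1\le j\le J.
\end{equation}

\no{\bf Step 4.} We show that $r_t\le2e_t$ in every blocked round. Let $q$ be the number of arms with $\mu_i>\beta_t+\Lambda/2$. As $\beta_t+\Lambda/2\ge\ell+1$, these arms belong to $[m]\setminus U_0$. We claim that
\begin{equation}\label{room}
m-|D_t|-q\ge am/2.
\end{equation}
During the calibration and pass $0$ we have $|D_t|\le p_0m$, so the left side is at least $(\eta/2-p_0)m\ge am/2$ by \eqref{U0}. During a pass $j\ge1$ we have $P_\beta(ja)\le1-q/m+e^{-a\Lambda}$ and $|D_t|\le(1-\eta)mp_j$. By \eqref{approx}, the left side is then at least $(\eta p_j-3a^3-e^{-1/a})m\ge am/2$. This proves \eqref{room}.

In a blocked round, all arms of $F_t$ have an index above $\beta_t+\Lambda$, and hence so do at least $m-|D_t|$ of the played arms. By \eqref{room}, at least $am/2$ of these satisfy $I_{i,t}-\mu_i>\Lambda/2$. So $O_t\ge m/(4a)\ge\Gamma m$, and Lemma \ref{lem-round} (i) gives $r_t\le2e_t$.

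\medskip
\no{\bf Step 5.} We show that
\begin{equation}\label{unblocked}
\sum_{t\ {\rm unblocked}}(r_t-w_t-e_t)\le\sum_{j=1}^JT_j\sum_{i\in U_j}\Delta_i+C\e mT.
\end{equation}
During the calibration and pass $0$, Lemma \ref{lem-round} (iii) with $U=U_0$ gives $r_t-w_t-e_t\le(2\Gamma+2)m$. There are at most $3\eta T+o(T)$ such steps and $\Gamma\eta=\e$, so they contribute at most $C\e mT$.

During a pass $j\ge1$ we take $U=U_j$, which is allowed by \eqref{Usize}. By \eqref{listed},
\begin{equation}\label{passj}
r_t-w_t-e_t\le\sum_{i\in G}\Delta_i+\Gamma|U_j\setminus G|.
\end{equation}
Suppose first that $\beta=\beta_-$. By \eqref{U0}, all but at most $2\eta m$ top arms have $\Delta_i\ge\Gamma$. The right side of \eqref{passj} is then at most $\sum_{i\in U_j}\Delta_i+2\e m$. Since there are at most $T$ rounds, \eqref{unblocked} follows.

Suppose next that $\beta>\beta_-$. We bound the first term in \eqref{passj} by $\sum_{i\in U_j}\Delta_i$. For the second, note that
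$$
|U_j\setminus G|=|U_j|-|D_t|+|D_t\cap[m]|.
$$
This expression is nonnegative for every step of the pass, whether or not the step is carried out before the horizon. By \eqref{Usize} and \eqref{work}, its sum over all $T_j$ steps is at most
$$
(1+\eta)mp_jT_j-W_j+m\bar\tau\le7\eta\,\frac{amT}{c}+o(mT).
$$
We sum over $j$ and multiply by $\Gamma$. As $Ja\le1$ and $c\ge1/2$, the result is at most $C\e mT$, and \eqref{unblocked} follows again.

\medskip
\no{\bf Step 6.} It remains to evaluate the main term of \eqref{unblocked}. By \eqref{Uj}, its conditional expectation given $\mathcal F$ is $m\sum_{j=1}^JT_jM_\beta(ja)$. Property (a) is $\mathcal F$-measurable and implies \eqref{approx}. Recall that $T_j\le3\eta T$ and $J\le1/a$, and that $\hat M_\beta(ja)=\frac12p_j\hat\f_\beta'(ja)\le1/a$. So, when (a) holds,
$$
\sum_{j=1}^JT_jM_\beta(ja)\le\frac{T}{2c}\sum_{j=1}^Ja\,\hat\f_\beta'(ja)+a^{-2}+12\eta aT.
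$$
By the concavity of $\hat\f_\beta$, Lemma \ref{lem-balance} and \eqref{Ja},
$$
\sum_{j=1}^Ja\,\hat\f_\beta'(ja)\le\hat\f_\beta(Ja)\le\frac{Ja}{B}\,\hat\f_\beta(B)\le2cJa\le2c\Big(\frac\kappa2+a\Big).
$$
Consequently,
\begin{equation}\label{missed}
\E\Big[\one_\Omega\sum_{j=1}^JT_j\sum_{i\in U_j}\Delta_i\Big]\le\Big(\frac\kappa2+C\e\Big)mT.
\end{equation}

We now use Steps 4 and 5 on $\Omega$, and Lemma \ref{lem-round} (ii) on $\Omega^c$. This gives
$$
\sum_tr_t\le\sum_t(w_t+2e_t)+\one_\Omega\sum_{j=1}^JT_j\sum_{i\in U_j}\Delta_i+(\Gamma+\Lambda)mT\,\one_{\Omega^c}+C\e mT.
$$
By \eqref{testcost}, \eqref{bad}, \eqref{missed} and Lemma \ref{lem-round}, the expectation of the right side is at most $(\kappa+C\e)mT$. The preliminary estimate adds at most $a^3mT$. Returning to the original units completes the proof. \qed

\section{Estimation of the top means}\label{sect-est}

To prove Proposition \ref{prop-est} we run an index policy for a short time, giving priority and a more precise index to a small random panel of arms. The arms played in a typical round then contain a representative sample of the top means.

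\medskip
\no{\bf Proof of Proposition \ref{prop-est}.} Let $\omega\in(0,\frac1{10})$ be small, and set
$$
T':=\lceil\omega^8T\rceil,\qquad\rho:=\omega^{13},\qquad L:=\omega^{-6}.
$$
Put each arm in the panel $\Pi$ independently with probability $\rho$. An arm outside $\Pi$ uses the index of precision $\omega^{-4}$, and its \emph{score} is this index. An arm in $\Pi$ uses the index of precision $\omega^2$, and its score is this index plus $L$. We write $I_{i,t}$ for the index in both cases.

Draw $t_*$ uniformly from $[T']$. In the rounds $1,\dots,t_*$, play the $m$ arms with the largest scores. Then play $A:=A_{t_*}$ for $T'$ more rounds. For $i\in A$, let $\hat\mu_i$ be the average of these last $T'$ samples, projected onto $[0,H]$. Define $\hat\nu$ through its survival function:
$$
\hat\Phi(x):=\hat\nu(x,\infty):=\min\Big\{1,\ \frac{|\{i\in A\cap\Pi:\hat\mu_i>x\}|}{\rho m}\Big\}\ \mbox{ for }x\ge0,\qquad\hat\Phi(x):=1\ \mbox{ for }x<0.
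$$
The procedure lasts at most $2T'$ rounds.

\medskip
\no{\bf Step 1.} We bound the regret. Consider the run in which the largest scores are played in all rounds $t\le T'$. It is independent of $t_*$. By Lemma \ref{lem-index}, applied conditionally on $\Pi$,
\begin{equation}\label{over}
\E\sum_{t\le T'}\sum_{i\in A_t\setminus\Pi}(I_{i,t}-\mu_i)^+\le C\omega^4mT,\qquad\E\sum_{t\le T'}\sum_{i\in A_t\cap\Pi}(I_{i,t}-\mu_i)^+\le C\omega^{11}mT.
\end{equation}
Let $Z_i$ be the variable of Lemma \ref{lem-index} for arm $i$. As $A_t$ maximizes the total score,
$$
r_t\le\sum_{i\le m}Z_i+Lm+\sum_{i\in A_t}(I_{i,t}-\mu_i)^+.
$$
Since $\E[Z_i]\le C\omega^{-4}$, this gives $\E\sum_{t\le T'}r_t\le C\omega^2mT$. The last $T'$ rounds of the procedure have expected regret $T'\E[r_{t_*}]=\E\sum_{t\le T'}r_t$. So the total expected regret is at most $C\omega^2mT$.

\medskip
\no{\bf Step 2.} Call an arm $i\in A$ \emph{overrated} if $i\notin\Pi$ and $I_{i,t_*}>\mu_i+L/2$, or if $i\in\Pi$ and $I_{i,t_*}>\mu_i+\omega$. We claim that, with probability at least $1-C\omega$:
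\begin{enumerate}
\item[(1)] at most $\omega m$ arms are overrated;
\item[(2)] at most $\omega\rho m$ arms $i\in[m]\cap\Pi$ have $Z_i>\omega$;
\item[(3)] at most $\omega\rho m$ arms $i\in A$ have $|\hat\mu_i-\mu_i|>\omega$;
\item[(4)] $\big||[k]\cap\Pi|-\rho k\big|\le\omega\rho m$ for all $k\le m$.
\end{enumerate}
Indeed, dividing \eqref{over} by $T'$ shows that the expected number of overrated arms is at most $C\omega^2m$. The expected count in (2) is at most $C\omega^2\rho m$, by Lemma \ref{lem-index}. The expected count in (3) is at most $mn/(T'\omega^2)=o(m)$, by Chebyshev's inequality. Markov's inequality now handles (1), (2) and (3). By Kolmogorov's maximal inequality, (4) fails with probability $o(1)$.

\medskip
\no{\bf Step 3.} Assume (1) to (4), and let $\Phi(x):=\nu(x,\infty)$. We show that, for every $x$,
\begin{equation}\label{levy}
\hat\Phi(x+\omega)\le\Phi(x)+2\omega,\qquad\hat\Phi(x-3\omega)\ge\Phi(x)-6\omega.
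\end{equation}
The first inequality is trivial if $\Phi(x)=1$. Otherwise $x\ge\mu_m\ge0$, and the arms with $\mu_i>x$ are exactly the first $m\Phi(x)$ arms. The inequality then follows from (3) and (4).

For the second we may assume $\Phi(x)>0$. Let $k:=\min\{m\Phi(x),\lfloor(1-2\omega)m\rfloor\}$, so that $\mu_k>x$ and $k/m\ge\Phi(x)-3\omega$. We claim that
\begin{equation}\label{panel}
\big|\{i\in A\cap\Pi:\mu_i\ge\mu_k-2\omega\}\big|\ge\rho k-2\omega\rho m.
\end{equation}
By (2) and (4), at least $\rho k-2\omega\rho m$ arms of $[k]\cap\Pi$ have a score of at least $\mu_k-\omega+L$ in round $t_*$. If they all belong to $A$, then \eqref{panel} holds. If not, every arm of $A$ has a score of at least $\mu_k-\omega+L$. An arm of $A\setminus\Pi$ that is not overrated then has a mean larger than $\mu_k$, so there are fewer than $k$ such arms. By (1), at least $m-\omega m-k\ge\omega m\ge\rho m$ arms of $A\cap\Pi$ are not overrated. Each of them has a mean of at least $\mu_k-2\omega$, so \eqref{panel} holds in this case too.

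From \eqref{panel} and (3) we get $\hat\Phi(x-3\omega)\ge k/m-3\omega$, which completes the proof of \eqref{levy}. Hence $\nu$ and $\hat\nu$ are $6\omega$-close. The proposition follows by taking $\omega$ small enough in terms of $\zeta$. \qed

\section{Appendix}

We prove here Lemmas \ref{lem-close}, \ref{lem-index} and \ref{lem-test}.

\medskip
\no{\bf Proof of Lemma \ref{lem-close}.} Let $f$ be nondecreasing and $\lambda$-Lipschitz, with $f(-\infty)=0$ and $f\le v$. Then
$$
\int f\,d\hat\nu=\int\hat\nu(x,\infty)\,df(x)\le\int f(x+\zeta)\,\nu(dx)+\zeta v\le\int f\,d\nu+\zeta(\lambda+v),
$$
and the same holds with $\nu$ and $\hat\nu$ exchanged. The first claim is the case $f(x)=1-e^{-2b(x-\beta)^+}$, with $\lambda=2$ and $v=1$. The function $(x-\beta)^+e^{-2b(x-\beta)^+}$ is unimodal, $1$-Lipschitz and bounded by $1/b$. It is therefore a difference of two functions as above, with $\lambda=1$ and $v=1/b$. The second claim follows from $2\zeta(1+1/b)\le4\zeta/b$. \qed

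The other two proofs use the classical line crossing inequality
\begin{equation}\label{ville}
\PP\Big(\sum_{l\le s}(\mu-X_l)\ge yn+zs\ \mbox{ for some }s\ge1\Big)\le e^{-2yz},\qquad y,z>0.
\end{equation}
It is the maximal inequality for the supermartingale $\exp\big(\lambda\sum_{l\le s}(\mu-X_l)-\lambda^2ns/2\big)$, with $\lambda=2z/n$.

\medskip
\no{\bf Proof of Lemma \ref{lem-index}.} For $s\ge1$, write $v:=sg^2/n$ and $\xi(v):=\frac gn\sum_{l\le s}(\mu-X_l)$. Then
$$
\mu-I_s=g\big(\xi(v)/v-v^{-2/3}+1\big).
$$
Since $I_0\ge\mu$, for $x\ge1$ the event $\{Z>g(1+x)\}$ requires $\xi(v)>v^{1/3}+xv$ for some $v$. By \eqref{ville}, $\xi$ ever reaches the line $y+zv$ with probability at most $e^{-2yz}$.

For $v\ge x^{-3/2}$, the boundary $v^{1/3}+xv$ lies above the line $x^{-1/2}+xv$. This range contributes at most $e^{-2\sqrt x}$. For $v_k/8\le v\le v_k$, where $v_k:=8^{-k}x^{-3/2}$ and $k\ge0$, the boundary lies above $y_k:=2^{-k-1}x^{-1/2}$, hence above the line $y_k/2+y_kv/(2v_k)$. This range contributes at most $\exp(-y_k^2/(2v_k))=\exp(-2^{k-3}\sqrt x)$. Summing, we get $\PP(Z>g(1+x))\le Ce^{-\sqrt x/8}$, and so $\E[Z^2]\le Cg^2$.

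For the second claim, the term $s=0$ is at most $H$. For $s\ge1$,
$$
(I_s-\mu)^+\le(\bar X_s-\mu-g/2)^++\big(g^{-1/3}(n/s)^{2/3}-g/2\big)^+.
$$
The expectations of the first terms sum to at most
$$
\int_{g/2}^\infty\sum_{s\ge1}e^{-sx^2/(2n)}dx\le\int_{g/2}^\infty\frac{2n}{x^2}\,dx=\frac{4n}{g}.
$$
The second terms vanish for $s>s_1:=2^{3/2}n/g^2$, and their sum is at most $\int_0^{s_1}g^{-1/3}(n/s)^{2/3}ds=3\sqrt2\,n/g$. Since $4+3\sqrt2<9$, the lemma follows. \qed

\no{\bf Proof of Lemma \ref{lem-test}.} We condition on $\beta'\in[\beta-\e,\beta]$.

(i) We may assume $\mu>\beta$. A failure implies $\sum_{l\le s}(\mu-X_l)\ge an+(\mu-\beta)s$ for some $s$, and \eqref{ville} applies.

(ii) The stopping time $\tau$ is bounded, and $\sum_{l<\tau}(\beta'-X_l)<an$. By Wald's identity,
$$
(\beta'-\mu)\E[\tau]=\E\sum_{l\le\tau}(\beta'-X_l)\le an+|\beta'-\mu|+\E\max_{l\le\bar\tau}|X_l-\mu|\le an+3H+1+\sqrt{2n\log(2\bar\tau)}.
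$$
The right side is $an+o(n)$, and $\beta'\ge\beta-\e$. \qed

\end{document}
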